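\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}

\title{A short proof of the Bourgain--Brezis--Mironescu\\ limit for fractional thin films}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem by Braides and Solci on the squared $H^s$-Gagliardo seminorms of a film $\omega\times(0,\e)\subset\R^d$. After multiplication by $(1-s)\e^{2s-3}$, they are equicoercive and $\Gamma$-converge to a multiple of the Dirichlet integral on $\omega$ as $\e\to0$ and $s\to1$, at arbitrary rates. The original proof discretizes a function on a family of rotated lattices. We simply take its average on balls of one well-chosen radius. The divergence theorem and the Cauchy--Schwarz inequality bound the Dirichlet integral of this average with the optimal constant, after which compactness and lower bound follow as for local energies. No result on fractional Sobolev spaces is used.
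\end{abstract}

\section{Introduction}

We are concerned with the passage from a fractional energy on a thin film $\Omega_\e=\omega\times(0,\e)\subset\R^d$ to a local energy on its cross-section $\omega$. For the Dirichlet integral the corresponding passage is elementary (see \cite{LDR,GCB} for the general theory). If $v(x)=u(x',\e x_d)$, then
\begin{equation}\label{local}
\frac1\e\int_{\Omega_\e}|\nabla u|^2dx=\int_{\omega\times(0,1)}\Big(|\nabla'v|^2+\frac1{\e^2}|\partial_dv|^2\Big)dx ,
\end{equation}
so that a bound on the energies gives both compactness and the independence of the limit from $x_d$.

The fractional energies we deal with are
\begin{equation}\label{energy}
E_\e(u)=\frac{1-s}{\e^{3-2s}}\int_{\Omega_\e\times\Omega_\e}\frac{|u(x)-u(y)|^2}{|x-y|^{d+2s}}\,dx\,dy,
\qquad s=s_\e\in(0,1).
\end{equation}
Braides and Solci \cite{BS} proved that, whenever $s_\e\to1$, they are equicoercive up to additive constants and $\Gamma$-converge to
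$$
c_d\int_\omega|\nabla'u|^2dx',\qquad c_d=\frac{\mathcal H^{d-1}(S^{d-1})}{2d}.
$$
This is the constant found by Bourgain, Brezis and Mironescu \cite{BBM} on a fixed domain. The result reappears as Theorem~4.3 of \cite{BPS}, within a study of all exponents $s$; thin films with convolution-type energies are treated in \cite{AT}.

Since \eqref{energy} has no splitting like \eqref{local}, the strategy of \cite{BS} is to replace $u$ by a nearby $H^1$ function whose Dirichlet integral is controlled by $E_\e(u)$. That function is built by a method from \cite{Solci,BBD}, on which also the recent paper \cite{BMS} relies. One takes means of $u$ on the cubes of a lattice, interpolates them on Kuhn simplices, and integrates the interpolations over all sizes and orientations of the lattice. The distance from $u$ is then estimated through a fractional Poincar\'e inequality on each cube.

\smallskip
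In this paper we keep the strategy and dispense with the construction. The average $M_tu(x)$ of $u$ on the ball $B_t(x)$ satisfies
\begin{equation}\label{key}
2c_d\,t^2\,|\nabla M_tu(x)|^2\le\int_{S^{d-1}}|u(x+t\nu)-u(x)|^2d\nu ,
\end{equation}
with equality for affine functions. Integrating the right-hand side in $x$, and against $t^{-1-2s}dt$ for $t<r$, we get a part of the squared Gagliardo seminorm. Hence for at least one $t<r$ the function $M_tu$ has the required Dirichlet integral, with a factor $r^{2-2s}$ in front. We take $r$ of order $(1-s)\e$. This costs nothing in the limit, because $(1-s)^{1-s}\to1$, and it makes the balls so small that Jensen's inequality alone shows that $M_tu$ is close to $u$. Apart from this, the proof uses only basic properties of $H^1$, such as Poincar\'e's inequality and Rellich's theorem. In particular it does not use the theorem of \cite{BBM}.

The ingredients have precedents. Ball averages appear in the compactness proof of \cite{BBM}, and mollification is the usual way to lower bounds on a fixed domain \cite{Brezis,Ponce}. The closest antecedent of \eqref{key} is the smoothing operator of Burago, Ivanov and Kurylev \cite{BIK} (see also \cite{GGHS}), whose Dirichlet integral is bounded by a nonlocal energy with the sharp constant, by the same use of the Cauchy--Schwarz inequality. Inequality \eqref{key} is the form this idea takes for interactions on a single sphere. Similarly, nonlocal gradients are written as gradients of convolutions in \cite{CKS}, and in \cite{EMS} for membrane models. The possibility of discarding all but very short interactions is exploited in \cite{BBD,BMS}. Our contribution is the observation that, with one good radius below $(1-s)\e$, these ideas prove the thin-film theorem in a few lines.

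We finally comment on the cross-section. No condition on $\partial\omega$ is stated in \cite{BS}, but the proofs there use two properties of $H^1(\omega)$, called (a) and (b) below. They hold for Lipschitz sets, which is the setting of \cite{BPS}. We work with an arbitrary bounded connected $\omega$, invoke each property only where it is needed, and show in Section~\ref{irregular} that the corresponding conclusions may fail without them.

\section{Notation and preliminaries}

Throughout, $d\ge2$, the set $\omega\subset\R^{d-1}$ is open, bounded and connected, and $\Omega=\omega\times(0,1)$. Points are written as $x=(x',x_d)$ and gradients as $\nabla=(\nabla',\partial_d)$. The ball in $\R^d$ with centre $0$ and radius $r$ is $B_r$, and $d\nu$ is the surface measure on $S^{d-1}$. By symmetry and the definition of $c_d$,
\begin{equation}\label{sphere}
\int_{S^{d-1}}\nu\,d\nu=0,\qquad \int_{S^{d-1}}|\langle a,\nu\rangle|^2d\nu=2c_d|a|^2\quad(a\in\R^d),\qquad |B_1|=2c_d .
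\end{equation}

\subsection{Convergence of functions on thin films}

\begin{definition}[dimension-reduction convergence]
To $u_\e\in L^1(\Omega_\e)$ we associate the \emph{scaled function} $v_\e(x)=u_\e(x',\e x_d)$ on $\Omega$. Given $u\in L^1_{\rm loc}(\omega)$, we write $u_\e\to u$ if $v_\e$ tends to the function $x\mapsto u(x')$ in $L^1_{\rm loc}(\Omega)$.
\end{definition}

All $\Gamma$-limits refer to this convergence, which is the one used in \cite{BS}. Since $L^1_{\rm loc}(\Omega)$ is metrizable, a diagonal argument shows that the $\Gamma$-$\limsup$ is lower semicontinuous \cite[Chapter 1]{GCB}.

The two properties of the cross-section mentioned in the Introduction are:
\begin{itemize}
\item[(a)] every $u\in H^1_{\rm loc}(\omega)$ with $|\nabla'u|\in L^2(\omega)$ belongs to $H^1(\omega)$;
\item[(b)] the restrictions of functions in $H^1(\R^{d-1})$ are dense in $H^1(\omega)$.
\end{itemize}
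Both hold if $\omega$ has Lipschitz boundary \cite[Section 1.1]{Mazya}.

\subsection{Fractional energies}

For $U\subset\R^d$ open and $s\in(0,1)$, the space $H^s(U)$ consists of the $u\in L^2(U)$ for which
$$
[u]^2_{H^s(U)}=\int_{U\times U}\frac{|u(x)-u(y)|^2}{|x-y|^{d+2s}}\,dx\,dy
$$
is finite. Thus $E_\e(u)=(1-s)\e^{2s-3}[u]^2_{H^s(\Omega_\e)}$, and we set $E_\e=+\infty$ outside $H^s(\Omega_\e)$. The dependence of $s$ on $\e$ is often omitted.

\section{The energy of dimensionally reduced functions}

We begin with the upper bound. As in \cite{BS}, it is obtained by separating the interactions at distance smaller than $\e$ from the others.

\begin{proposition}\label{upper}
Let $s_\e\to1^-$ and $u\in H^1(\R^{d-1})$. Regarding $u$ as a function on $\Omega_\e$ that does not depend on $x_d$, we have
$$
\limsup_{\e\to0}E_\e(u)\le c_d\int_\omega|\nabla'u|^2dx'.
$$
\end{proposition}

\begin{proof}
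For $h\in\R^{d-1}$ let $D(h)=\int_\omega|u(x'+h)-u(x')|^2dx'$. From the identity $u(\cdot+h)-u=\int_0^1\langle\nabla'u(\cdot+th),h\rangle\,dt$ and the continuity of translations in $L^2$ we get
$$
D(h)\le C|h|^2,\qquad D(h)=\int_\omega|\langle\nabla'u,h\rangle|^2dx'+o(|h|^2)\quad\hbox{as }h\to0 .
$$
In \eqref{energy} we substitute $y=x+\e\xi$. Since $|\xi_d|<1$ whenever $x,y\in\Omega_\e$,
$$
E_\e(u)\le(1-s)\int_{\{|\xi_d|<1\}}\frac{\e^{-2}D(\e\xi')}{|\xi|^{d+2s}}\,d\xi .
$$
By \eqref{sphere} and $(1-s)\int_0^1t^{1-2s}dt=\frac12$, the contribution of $B_1$ is
$$
c_d\int_\omega|\nabla'u|^2dx'+o(1).
$$
For $s\ge\frac34$ the remaining contribution is at most
$$
C(1-s)\int_{\{|\xi_d|<1\le|\xi|\}}|\xi|^{\frac12-d}\,d\xi .
$$
This integral over a slab is finite because $d-\frac12>d-1$, so that the contribution tends to $0$.
\end{proof}

\section{Compactness and convergence of the energies}

\subsection{Ball averages and Gagliardo seminorms}

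The following lemma takes the place of the discretization.

\begin{lemma}[choice of a radius]\label{radius}
Let $A,U\subset\R^d$ be open sets with $A+B_r\subset U$ for some $r>0$. For all $s\in(0,1)$ and $u\in H^s(U)$ there exists $w\in H^1(A)$ such that
\begin{align}
c_d\,r^{2-2s}\int_A|\nabla w|^2dx&\le(1-s)[u]^2_{H^s(U)},\label{grad}\\
2c_d\int_A|w-u|^2dx&\le r^{2s}[u]^2_{H^s(U)}.\label{close}
\end{align}
\end{lemma}

\begin{proof}
Extend $u$ by $0$ outside $U$, and for $t>0$ set
$$
M_tu(x)=\frac1{|B_1|}\int_{B_1}u(x+t\xi)\,d\xi .
$$
Then $M_tu\in H^1(\R^d)$, and for almost every $x$
\begin{equation}\label{div}
2c_d\,t\,\nabla M_tu(x)=\int_{S^{d-1}}u(x+t\nu)\,\nu\,d\nu .
\end{equation}
Indeed, for functions in $C^\infty_c(\R^d)$ this is the divergence theorem. It extends to $L^2(\R^d)$ by density, since $M_t$ and the right-hand side of \eqref{div} are integrals of translations, hence bounded operators on $L^2$.

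By \eqref{sphere} we may replace $u(x+t\nu)$ by $u(x+t\nu)-u(x)$ in \eqref{div}. For any unit vector $e$, the Cauchy--Schwarz inequality and \eqref{sphere} then give
$$
(2c_d\,t)^2|\langle\nabla M_tu(x),e\rangle|^2\le2c_d\int_{S^{d-1}}|u(x+t\nu)-u(x)|^2d\nu .
$$
Maximizing in $e$ we obtain \eqref{key}. We multiply \eqref{key} by $t^{-1-2s}$ and integrate over $x\in A$ and $t\in(0,r)$. Using polar coordinates $\xi=t\nu$,
$$
2c_d\int_0^r t^{1-2s}\int_A|\nabla M_tu|^2dx\,dt
\le\int_A\int_{B_r}\frac{|u(x+\xi)-u(x)|^2}{|\xi|^{d+2s}}\,d\xi\,dx\le[u]^2_{H^s(U)} .
$$
Since $\int_0^rt^{1-2s}dt=\frac{r^{2-2s}}{2(1-s)}$, there is $t\in(0,r)$ such that $w=M_tu$ satisfies \eqref{grad}. For this $t$, by Jensen's inequality,
$$
2c_d|w(x)-u(x)|^2\le\frac1{t^d}\int_{B_t}|u(x+\xi)-u(x)|^2d\xi
\le r^{2s}\int_{B_r}\frac{|u(x+\xi)-u(x)|^2}{|\xi|^{d+2s}}\,d\xi ,
$$
and integration over $A$ gives \eqref{close}.
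\end{proof}

In the scaled variables the lemma reads as follows.

\begin{proposition}\label{scaled}
Let $A=\omega'\times(\sigma,1-\sigma)$, with $\omega'\subset\!\subset\omega$ open and $\sigma\in(0,\frac12)$. Let $\e<{\rm dist}(\omega',\partial\omega)$, $s\in(0,1)$ and $u_\e\in H^s(\Omega_\e)$, with scaled function $v_\e$. Then there exists $w_\e\in H^1(A)$ such that
\begin{align}
c_d\,\theta_\e\int_A\Big(|\nabla'w_\e|^2+\frac1{\e^2}|\partial_dw_\e|^2\Big)dx&\le E_\e(u_\e),\label{grad-e}\\
c_d\int_A|w_\e-v_\e|^2dx&\le\e^2E_\e(u_\e),\label{close-e}
\end{align}
where $\theta_\e=(\sigma(1-s))^{2-2s}$. Moreover $\theta_\e\ge\sigma^2/4$, and $\theta_\e\to1$ if $s\to1$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{radius} to the sets $\omega'\times(\sigma\e,(1-\sigma)\e)$ and $\Omega_\e$ with
$$
r=\sigma(1-s)\e ,
$$
and let $w_\e(x)=w(x',\e x_d)$. Since $r^{2-2s}=\theta_\e\e^{2-2s}$, the change of variables in \eqref{local} turns \eqref{grad} into \eqref{grad-e}.

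Next, $(1-s)^{2s}\le2(1-s)$, as one sees by treating $s\le\frac12$ and $s\ge\frac12$ separately. Hence \eqref{close} gives
$$
2c_d\,\e\int_A|w_\e-v_\e|^2dx\le2(1-s)\e^{2s}[u_\e]^2_{H^s(\Omega_\e)}=2\e^3E_\e(u_\e),
$$
which is \eqref{close-e}. The last claims hold since $\tau^\tau\ge\frac12$ on $(0,1)$ and $\tau^\tau\to1$ as $\tau\to0^+$.
\end{proof}

\subsection{Compactness and $\Gamma$-limit}

From now on the argument is the one for local energies. The compactness statement does not require that $s_\e\to1$.

\begin{theorem}[compactness]\label{compact}
Let $\e\to0$ along a sequence, let $s_\e\in(0,1)$ be arbitrary, and suppose that $E_\e(u_\e)\le S<+\infty$. Then, after adding constants to $u_\e$ and passing to a subsequence, $u_\e\to u$ for some $u\in H^1_{\rm loc}(\omega)$ with $|\nabla'u|\in L^2(\omega)$, and the scaled functions converge in $L^2_{\rm loc}(\Omega)$. If {\rm(a)} holds, then $u\in H^1(\omega)$.
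\end{theorem}

\begin{proof}
Write $\Omega$ as an increasing union of cylinders $A_k$ as in Proposition~\ref{scaled}, with smooth connected bases. Adding constants, we may assume that $v_\e$ has mean zero on $A_1$. Fix $k$, and let $w_\e$ be given by Proposition~\ref{scaled} on $A_k$. By \eqref{close-e}, $w_\e-v_\e\to0$ in $L^2(A_k)$; in particular the mean of $w_\e$ on $A_1$ tends to $0$. By \eqref{grad-e} and Poincar\'e's inequality, $w_\e$ is then bounded in $H^1(A_k)$. By Rellich's theorem $w_\e$ is precompact in $L^2(A_k)$, and hence so is $v_\e$. A diagonal subsequence of $v_\e$ converges in $L^2_{\rm loc}(\Omega)$.

To identify the limit, consider any sequence with bounded energies such that $v_\e\to v$ in $L^1_{\rm loc}(\Omega)$, and any cylinder $A=\omega'\times(\sigma,1-\sigma)$ as in Proposition~\ref{scaled}. By \eqref{close-e}, $w_\e\to v$ in $L^1(A)$. By \eqref{grad-e}, $\nabla w_\e$ is bounded in $L^2(A)$, so that it converges weakly to $\nabla v$, and $\partial_dw_\e\to0$ in $L^2(A)$. As $A$ is arbitrary, $v(x)=u(x')$ with $u\in H^1_{\rm loc}(\omega)$. By \eqref{grad-e} and weak lower semicontinuity,
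\begin{equation}\label{lsc}
c_d(1-2\sigma)\int_{\omega'}|\nabla'u|^2dx'\le\liminf_{\e\to0}\frac{E_\e(u_\e)}{\theta_\e}.
\end{equation}
For $\sigma=\frac14$ the right-hand side is at most $64S$, whatever $\omega'$ is. Hence $|\nabla'u|\in L^2(\omega)$.
\end{proof}

\begin{theorem}[$\Gamma$-limit]\label{gamma}
Let $s_\e\to1^-$ as $\e\to0$, at any rate, and let $\omega$ satisfy {\rm(b)}. Then
$$
\Gamma\hbox{-}\lim_{\e\to0}E_\e(u)=c_d\int_\omega|\nabla'u|^2dx'\qquad\hbox{for all }u\in H^1(\omega).
$$
If {\rm(a)} holds, the $\Gamma$-limit is $+\infty$ at all other $u\in L^1_{\rm loc}(\omega)$.
\end{theorem}

\begin{proof}
Let $u_\e\to u$ with $\liminf_\e E_\e(u_\e)<+\infty$, and pass to a sequence along which the lower limit is a limit. The second part of the previous proof applies, so that $u\in H^1_{\rm loc}(\omega)$ and \eqref{lsc} holds, now with $\theta_\e\to1$. Letting $\sigma\to0$ and $\omega'\uparrow\omega$ we obtain
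$$
c_d\int_\omega|\nabla'u|^2dx'\le\liminf_{\e\to0}E_\e(u_\e).
$$
This is the lower bound. Under (a) it also shows that $u\in H^1(\omega)$.

Proposition~\ref{upper} gives the upper bound for restrictions of functions in $H^1(\R^{d-1})$. It extends to $H^1(\omega)$ by (b) and the lower semicontinuity of the $\Gamma$-$\limsup$.
\end{proof}

\begin{remark}
Neither (a) nor (b) was used for the lower bound. Hence the upper limit in Proposition~\ref{upper} is a limit, and equality holds. If $\omega$ is Lipschitz, every $u\in H^1(\omega)$ extends to $H^1(\R^{d-1})$, and the $\Gamma$-limit is also the pointwise limit on the whole of $H^1(\omega)$.
\end{remark}

\subsection{The membrane scaling}

We also recover the result of \cite{BS} on the functionals
$$
\frac{1-s}\e\,[u]^2_{H^s(\Omega_\e)}=\e^{2-2s}E_\e(u).
$$

\begin{corollary}[membrane scaling]
Let $\omega$ satisfy {\rm(a)} and {\rm(b)}, let $s_\e\to1^-$, and suppose that $\e^{1-s_\e}\to\kappa\in[0,1]$. If $\kappa>0$, then $\e^{2-2s}E_\e$ are equicoercive up to additive constants, and $\Gamma$-converge to $\kappa^2c_d\int_\omega|\nabla'u|^2dx'$, with domain $H^1(\omega)$. If $\kappa=0$, they $\Gamma$-converge to $0$ on $L^1(\omega)$.
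\end{corollary}

\begin{proof}
For $\kappa>0$ apply Theorems~\ref{compact} and \ref{gamma}. For $\kappa=0$, Proposition~\ref{upper} shows that the $\Gamma$-$\limsup$ vanishes on a dense subset of $L^1(\omega)$, and we conclude by lower semicontinuity.
\end{proof}

\section{Irregular cross-sections}\label{irregular}

We close with two examples showing that (a) and (b) cannot simply be omitted from the statements above. In both, $d=3$ and $s_\e\to1^-$. The sets are the classical slit disc (compare \cite{Brezis}) and a chain of rooms and passages (compare \cite[Section 1.1]{Mazya}).

\begin{remark}[a slit disc]
Let $\omega$ be the unit disc $\Delta$ without the segment $[0,1)\times\{0\}$, and let $u=\rho\varphi$ in polar coordinates, with $0<\varphi<2\pi$. Then $u\in H^1(\omega)$, but $u\notin H^1(\Delta)$ since it jumps across the segment. The segment is a null set, so the energies for $\omega$ and for $\Delta$ coincide. If a sequence with bounded energies converged to $u$, Theorem~\ref{compact} applied to $\Delta$ would give $u+c\in H^1(\Delta)$ for some constant $c$. Hence the $\Gamma$-limit is $+\infty$ at this $u\in H^1(\omega)$.
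\end{remark}

\begin{remark}[rooms and passages]
Let $\omega$ be a chain of squares $Q_k$ of side $2^{-k}$, $k\ge1$, centred on the $x_1$-axis, where $Q_k$ is joined to $Q_{k+1}$ by a straight corridor of length $2^{-k}$ and width $2^{-5k}$. Let $u=u(x_1)$ be continuous, equal to $2^k$ on $Q_k$, and affine on the corridors. Then $\int_\omega|\nabla'u|^2dx'=\sum_k4^{-k}$ is finite, while $u\notin L^2(\omega)$. The truncations $\min\{u,2^k\}$ are restrictions of Lipschitz functions with compact support in $\R^2$, have bounded Dirichlet integrals on $\omega$, and tend to $u$ in $L^1(\omega)$. By Proposition~\ref{upper} and a diagonal argument there are $u_\e\to u$ with bounded energies. No subsequence converges to an element of $H^1(\omega)$, even after adding constants.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AT} N.~Ansini and A.~Tribuzio. Multiscale analysis and homogenization of nonlocal thin films. arXiv:2605.05988, 2026.

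\bibitem{BBM} J.~Bourgain, H.~Brezis, and P.~Mironescu. Another look at Sobolev spaces. In \emph{Optimal Control and Partial Differential Equations}, pages 439--455. IOS Press, Amsterdam, 2001.

\bibitem{GCB} A.~Braides. \emph{$\Gamma$-convergence for Beginners}. Oxford University Press, Oxford, 2002.

\bibitem{BBD} A.~Braides, G.~C. Brusca, and D.~Donati. Another look at elliptic homogenization. \emph{Milan J. Math.}, 92, 2024.

\bibitem{BMS} A.~Braides, S.~Mannella, and A.~J.~A. Schiavoni Piazza. Homogenization and averaging in the Bourgain--Brezis--Mironescu limit. arXiv:2609.21933, 2026.

\bibitem{BPS} A.~Braides, A.~Pinamonti, and M.~Solci. Dimension reduction of fractional Sobolev seminorms on thin domains. arXiv:2603.13968, 2026.

\bibitem{BS} A.~Braides and M.~Solci. A Bourgain-Brezis-Mironescu result for fractional thin films. arXiv:2508.08874, 2025.

\bibitem{Brezis} H.~Brezis. How to recognize constant functions. Connections with Sobolev spaces. \emph{Russian Math. Surveys}, 57:693--708, 2002.

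\bibitem{BIK} D.~Burago, S.~Ivanov, and Y.~Kurylev. A graph discretization of the Laplace--Beltrami operator. \emph{J. Spectr. Theory}, 4:675--714, 2014.

\bibitem{CKS} J.~Cueto, C.~Kreisbeck, and H.~Sch\"onberger. A variational theory for integral functionals involving finite-horizon fractional gradients. \emph{Fract. Calc. Appl. Anal.}, 26, 2023.

\bibitem{EMS} D.~Engl, A.~Molchanova, and H.~Sch\"onberger. Derivation of variational membrane models in the context of anisotropic nonlocal hyperelasticity. arXiv:2602.17278, 2026.

\bibitem{GGHS} N.~Garc\'ia Trillos, M.~Gerlach, M.~Hein, and D.~Slep\v{c}ev. Error estimates for spectral convergence of the graph Laplacian on random geometric graphs toward the Laplace--Beltrami operator. \emph{Found. Comput. Math.}, 20:827--887, 2020.

\bibitem{LDR} H.~Le Dret and A.~Raoult. The nonlinear membrane model as variational limit of nonlinear three-dimensional elasticity. \emph{J. Math. Pures Appl.}, 74:549--578, 1995.

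\bibitem{Mazya} V.~Maz'ya. \emph{Sobolev Spaces}. Second edition. Springer, Heidelberg, 2011.

\bibitem{Ponce} A.~C. Ponce. A new approach to Sobolev spaces and connections to $\Gamma$-convergence. \emph{Calc. Var. Partial Differential Equations}, 19:229--255, 2004.

\bibitem{Solci} M.~Solci. Nonlocal-interaction vortices. \emph{SIAM J. Math. Anal.}, 56, 2024.

\end{thebibliography}

\end{document}
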